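\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ca}{\mathcal C}
\newcommand{\PW}{\mathit{PW}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\newcommand{\step}[1]{\begin{center}\textit{\underline{#1}}\end{center}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

{\Large\bf
\begin{flushleft}
P\'olya's problem for arbitrary subsets of the real line
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
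}
\vspace*{3mm}

\begin{abstract}
\noindent
P\'olya's problem is to describe the real sets $X$ on which no nonconstant entire function of zero exponential type is bounded. Mitkovski and Poltoratski solved it for separated sequences. We solve it for all sets. Such a function fails to exist if and only if $\overline X$ carries a nonzero measure with a spectral gap, and hence if and only if Poltoratski's density and energy conditions hold. If one such function exists, then they are dense in $C_0(\overline X)$.

Both statements follow from a theorem on weighted approximation at the critical exponential type. In the proof we use de~Branges' extremal annihilating measures to truncate the weight, and then exchange exponential type for logarithmic integral.
\end{abstract}

\section{Introduction}

The following question belongs to the classical uniqueness problems for entire functions.
\begin{quote}
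\emph{Let $X\subseteq\R$. Is there a nonconstant entire function of zero exponential type which is bounded on $X$?}
\end{quote}
If there is none, $X$ is called a \emph{P\'olya set}. The model example is $X=\mathbb Z$. It was found by Valiron \cite{Va}, and became widely known after P\'olya posed it as a problem in 1931 \cite{Po}. Levinson \cite{Lv} and de~Branges \cite{dB63} studied how far the integers can be perturbed; see \cite{MP} for the history.

For separated sequences, i.e., sequences whose mutual distances are bounded away from zero, the answer is known. A measure has a \emph{spectral gap} if its Fourier transform vanishes on an interval. A family of disjoint intervals $I_n$ is \emph{long} if $\sum_n|I_n|^2/(1+\dist(0,I_n)^2)=\infty$, and \emph{short} otherwise.

\begin{theorem}[Mitkovski--Poltoratski, 2010]\label{MPthm}
For a separated sequence $\Lambda\subseteq\R$ the following are equivalent:
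\begin{enumerate}[$(i)$]
\item $\Lambda$ is a P\'olya set.
\item $\Lambda$ carries a nonzero finite measure with a spectral gap.
\item There is no long family of intervals with $\#(\Lambda\cap I_n)/|I_n|\to0$.
\end{enumerate}
\end{theorem}

\noindent
Without separation, counting points no longer decides whether $(ii)$ holds, and a second condition appears. A \emph{short partition} is a short family $I_n=(t_n,t_{n+1}]$, $n\in\mathbb Z$, which covers $\R$, with $t_0=0$ and $|I_n|\to\infty$ as $|n|\to\infty$. For a discrete set $\Lambda\subseteq\R$ and an interval $I$, put
\[
\Delta(I):=\#(\Lambda\cap I),\qquad
D(I):=\Delta(I)^2\log|I|-\sum_{\substack{\lambda,\lambda'\in\Lambda\cap I\\ \lambda\ne\lambda'}}\log|\lambda-\lambda'|\,.
\]
The set $\Lambda$ is \emph{$d$-uniform} if, for some short partition,
\begin{equation}\label{uniform}
\lim_{|n|\to\infty}\frac{\Delta(I_n)}{|I_n|}=d
\qquad\text{and}\qquad
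\sum_n\frac{D(I_n)}{1+\dist(0,I_n)^2}<\infty\,.
\end{equation}

\begin{theorem}[Poltoratski, 2012]\label{gapthm}
Let $X\subseteq\R$ be closed. The supremum of the lengths of spectral gaps of nonzero finite complex measures on $X$ equals
\[
2\pi\sup\{d>0:\ X\text{ contains a $d$-uniform set}\}\,.
\]
Here the supremum of the empty set is $0$.
\end{theorem}

\noindent
This is the main result of \cite{P12}, in the formulation used in \cite{P13}. Let us describe what was known about P\'olya's problem beyond Theorem~\ref{MPthm}.
\\[1mm]
\textit{Sets which are not separated:}
The implication $(ii)\Rightarrow(i)$ in Theorem~\ref{MPthm} does not need separation, and goes back to de~Branges. He also showed that a set whose complement contains a long family of intervals is not a P\'olya set; see the account in \cite{MP}. For sets which are thick in the sense of potential theory one can use harmonic measure, cf.\ \cite[Chapter VIII.A]{Ko}. To our knowledge, it has remained open whether the absence of measures with a spectral gap always produces a nonconstant function. The question cannot be reduced to separated subsets, see Example~\ref{ex}.
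\\[1mm]
\textit{Weights and positive type:}
Suppose that functions of some exponential type $a>\sigma$ are not dense in a weighted space. Then the entire functions of type at most $\sigma$ in this space are well understood through the work of Akhiezer, Levinson--McKean and Koosis, see \cite{LM} and \cite[Chapter VI]{Ko}. In the opposite case one has density for every $a>\sigma$, and the question is what survives at $a=\sigma$. In spaces $L^2(\mu)$ one can appeal to the inverse spectral theory of Krein and de~Branges \cite{dB68,DM}. That theory is not available for the supremum norm, which P\'olya's problem requires.

\begin{flushleft}
\textbf{The present contribution.}
\end{flushleft}
\vspace*{-2mm}
We settle this critical case for all weights, and obtain the solution of P\'olya's problem from it. We write $z=x+iy$, $F^\#(z):=\overline{F(\overline z)}$, and $\hat\nu(\xi):=\int e^{-i\xi t}\,d\nu(t)$. For measurable $u\ge0$ on $\R$ we put
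\[
J(u):=\frac1\pi\int_\R\frac{u(t)}{1+t^2}\,dt\,.
\]

\begin{definition}
A \emph{weight} is a lower semicontinuous function $W:\R\to[1,\infty]$ which is finite somewhere. The space $C_0(W)$ consists of the continuous $f:\R\to\C$ with $f(x)/W(x)\to0$ as $|x|\to\infty$. It carries the seminorm $\|f\|_W:=\sup_\R|f|/W$.

By $\tau(W)\in[0,\infty]$ we denote the supremum of all $a>0$ for which there is a complex measure $\nu\ne0$ with $\int W\,d|\nu|<\infty$ and $\hat\nu=0$ on $(-a,a)$. If there is no such $a$, then $\tau(W):=0$.
\end{definition}

\begin{definition}
The \emph{Cartwright class} consists of the entire functions $F$ of exponential type with $J(\log^+|F|)<\infty$. Its members of type at most $\sigma$ form the linear space $\Ca_\sigma$.

The \emph{Krein class} $\mathcal K(W)$ consists of the functions $B=B^\#$ in the Cartwright class which have at least one zero, have only real and simple zeros, and satisfy $\sum_{B(x)=0}W(x)/|B'(x)|<\infty$.
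\end{definition}

\begin{theorem}\label{main}
Let $W$ be a weight and $\sigma\ge0$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $\tau(W)>\sigma$.
\item $\mathcal K(W)$ contains a function of exponential type greater than $\sigma$.
\item $\Ca_\sigma\cap C_0(W)$ is not dense in $C_0(W)$.
\item Every entire function in $C_0(W)$ of exponential type at most $\sigma$ belongs to the Cartwright class.
\end{enumerate}
\end{theorem}

\noindent
The equivalence $(i)\Leftrightarrow(ii)$ is de~Branges' theorem, and the implications from $(i)$ to $(iii)$ and $(iv)$ are classical. The new assertions are $(iii)\Rightarrow(i)$ and $(iv)\Rightarrow(i)$.

\begin{theorem}\label{polya}
For a nonempty set $X\subseteq\R$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $X$ is a P\'olya set.
\item $\overline X$ carries a nonzero finite measure with a spectral gap.
\item $\overline X$ contains a $d$-uniform set for some $d>0$.
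\end{enumerate}
If $X$ is not a P\'olya set, then every function in $C_0(\overline X)$ is a uniform limit on $X$ of functions from $\Ca_0$.

Moreover, let $\sigma\ge0$. All entire functions of exponential type at most $\sigma$ which are bounded on $X$ belong to the Cartwright class if and only if $\overline X$ contains a $d$-uniform set with $d>\sigma/\pi$.
\end{theorem}

\noindent
In Section~\ref{sec:cons} we deduce an $L^p$-version, and show that the class of P\'olya sets is invariant under bi-Lipschitz maps.

The obstacle in the proof is the following. If $\tau(W)\le\sigma$, a function of type $b$ can be approximated by functions of any type $a\in(\sigma,b)$. But nothing controls the approximants where $W$ is large, so repeating this step does not give an entire limit. We show that the type can be lowered from $b$ to $a$ at the price of $b-a$ in the logarithmic integral. These prices have a finite sum.

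The starting point is de~Branges' idea of passing to an extreme point of the annihilator \cite{dB59}, in the form given to it for semicontinuous weights by Baranov and Woracek \cite{BW}. An extremal measure is discrete, and its masses cannot decay exponentially. This lets us truncate the weight without changing $\tau(W)$. Stability results of this kind, and this way of proving them, are due to Sodin \cite{So} and Borichev--Sodin \cite{BS}.

\section{The toolbox}

We need two groups of known facts.
\\[1mm]
(1) Properties of the Cartwright class, see \cite[Lecture 16]{Le} and \cite[Chapter III]{Ko}.
\\[1mm]
(2) De~Branges' theorem on weighted approximation, in the version of \cite{BW}.
\\[1mm]
The facts from the first group are these.
\begin{enumerate}[(C1)]
\item (Krein) An entire function $F$ is in the Cartwright class if and only if it is of bounded type in both half-planes. Its exponential type is then $\limsup_{|y|\to\infty}|y|^{-1}\log|F(iy)|$, provided $F\neq0$.
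\item If $F\in\Ca_b$, then $|F(z)|\le C_\varepsilon e^{b|y|+\varepsilon|z|}$ for every $\varepsilon>0$, and
\[
\log|F(z)|\le b|y|+\frac1\pi\int_\R\frac{|y|\log^+|F(t)|}{|t-z|^2}\,dt,\qquad y\ne0\,.
\]
\item If $B=B^\#$ is in the Cartwright class, has type $c$, and has only real zeros, then $|y|^{-1}\log|B(iy)|\to c$ as $|y|\to\infty$.
\end{enumerate}

\begin{lemma}\label{growth}
Let $F\in\Ca_b$ and $\eta>0$. Assume that $|F|\le e^u$ on $\R$, where $0\le u(t)\le1+\eta|t|$ and $J(u)\le\eta$. Then
\[
|F(z)|\le\exp\big(b|y|+1+10\eta(1+|z|)\big),\qquad z\in\C\,.
\]
\end{lemma}
\begin{proof}
Split the integral in (C2) at $|t|=2(1+|z|)$. The inner part is at most $1+2\eta(1+|z|)$. In the outer part $|t-z|^2\ge(1+t^2)/8$, so it is at most $8\eta|y|$.
\end{proof}

\noindent
Let $\PW_a$ be the Paley--Wiener space of entire functions of type at most $a$ which belong to $L^2(\R)$. These functions are $O(e^{a|y|})$, are square integrable on horizontal lines, and tend to zero uniformly in horizontal strips. In particular $\PW_a\subseteq\Ca_a\cap C_0(W)$ for every weight $W$. A finite measure $\nu$ annihilates $\PW_a$ if and only if $\hat\nu=0$ on $(-a,a)$.

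\begin{theorem}[de~Branges; Baranov--Woracek]\label{dB}
If $\PW_a$ is not dense in $C_0(W)$, then $\mathcal K(W)$ contains a function of exponential type at least $a$.
\end{theorem}
\begin{proof}
The main theorem of \cite{BW} concerns a linear space $\mathcal L\subseteq C_0(W)$ of entire functions which is invariant under $F\mapsto F^\#$ and under division by $z-w$ at zeros $w$. If $\mathcal L$ is not dense, it gives an entire function $B=B^\#$ with the following properties. Its zero set is nonempty, real and simple; $\sum_{B(x)=0}W(x)/|B'(x)|<\infty$; and for each $F\in\mathcal L$ the quotient $F/B$ is of bounded type in both half-planes and tends to zero along the imaginary axis.

Take $\mathcal L=\PW_a$ and $F(z)=z^{-1}\sin az$. By (C1), the function $B$ is in the Cartwright class and has type at least $a$.
\end{proof}

\noindent
The extremal measure behind this theorem is
\[
\nu_B:=\sum_{B(x)=0}\frac{\delta_x}{B'(x)}\,.
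\]

\begin{lemma}\label{nuB}
If $B\in\mathcal K(W)$ has type $c>0$, then $\hat\nu_B=0$ on $(-c,c)$.
\end{lemma}
\begin{proof}
For $\xi\in(-c,c)$, the function
\[
H(z):=\frac{e^{-i\xi z}}{B(z)}-\sum_{B(x)=0}\frac{e^{-i\xi x}}{B'(x)(z-x)}
\]
is entire and of bounded type in both half-planes. By (C3) it tends to zero along the imaginary axis. By (C1) it has zero exponential type, so $H=0$ by the Phragm\'en--Lindel\"of principle. Multiply by $z=iy$ and let $y\to\infty$. The first term still tends to zero, and the sum tends to $\hat\nu_B(\xi)$.
\end{proof}

\noindent
The definition of $\tau(W)$, Theorem~\ref{dB} and Lemma~\ref{nuB} give
\begin{equation}\label{threshold}
\PW_a\text{ is dense in }C_0(W)\text{ if }a>\tau(W),\text{ and is not dense if }a<\tau(W)\,.
\end{equation}
They also give the equivalence $(i)\Leftrightarrow(ii)$ in Theorem~\ref{main}.

\section{Necessity of `$\tau(W)>\sigma$'}\label{sec:nec}

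Here we prove $(iii)\Rightarrow(i)$ in Theorem~\ref{main}. Thus we have to show that $\Ca_\sigma\cap C_0(W)$ is dense in $C_0(W)$ whenever $\tau(W)\le\sigma$. The argument has five steps.

\step{Step 1; Truncating the weight.}
For $n\in\mathbb N$ and $\eta>0$ consider the weight
\[
W_{n,\eta}(x):=\min\big\{W(x),\,e^{\eta\max(|x|-n,0)}\big\}\,.
\]
It equals $1$ on $[-n,n]$, and does not exceed $W(x)$ or $e^{\eta|x|}$.

\begin{lemma}\label{trunc}
We have $\tau(W_{n,\eta})=\tau(W)$.
\end{lemma}
\begin{proof}
The inequality `$\ge$' is clear. Let $0<\varepsilon<a<\tau(W_{n,\eta})$. By \eqref{threshold} and Theorem~\ref{dB} there is $B\in\mathcal K(W_{n,\eta})$ of type at least $a$. By Lemma~\ref{nuB}, $\hat\nu_B=0$ on $(-a,a)$. In particular $B$ has infinitely many zeros.

Let $Z$ be the set of zeros $x$ of $B$ with $W_{n,\eta}(x)<W(x)$. By (C2) and Cauchy's estimate, $|B'(x)|\le Ce^{\eta|x|/2}$ on $\R$. Hence
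\[
\frac{W_{n,\eta}(x)}{|B'(x)|}\ge C^{-1}e^{-\eta n}e^{\eta|x|/2},\qquad x\in Z\,.
\]
The left sides are terms of a convergent series, so $Z$ is finite.

Take a zero $x_0\notin Z$ of $B$, and $\varphi\in\PW_\varepsilon$ with $\varphi|_Z=0$ and $\varphi(x_0)\ne0$. The measure $\nu:=\varphi\nu_B$ is nonzero and satisfies $\int W\,d|\nu|<\infty$. It annihilates $\PW_{a-\varepsilon}$, because $\varphi\,\PW_{a-\varepsilon}\subseteq\PW_a$. Thus $\tau(W)\ge a-\varepsilon$.
\end{proof}

\step{Step 2; Small functions with a prescribed logarithmic integral.}

\begin{lemma}\label{block}
Let $a\ge0$, and let $\mathcal L\subseteq\Ca_a$ be a dense linear subspace of $C_0(W_{n,\eta})$. Then there is $g\in\mathcal L$ with $|g|\le W_{n,\eta}/n$ on $\R$, such that $u:=\frac12\log(1+|g|^2)$ satisfies
\begin{equation}\label{u}
J(u)=\eta,\qquad e^u\le\sqrt2\,W,\qquad u(t)\le1+\eta|t|,\qquad u\le n^{-2}\text{ on }[-n,n]\,.
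\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of all $G\in\mathcal L$ with $|G|\le W_{n,\eta}$ on $\R$. We claim that $M:=\sup_{G\in\mathcal U}J(\log^+|G|)$ is infinite.

Otherwise Lemma~\ref{growth}, with $\max(\eta,M)$ in place of $\eta$, shows that $\mathcal U$ is locally bounded in $\C$. Since $W_{n,\eta}$ is finite, convergence in $C_0(W_{n,\eta})$ implies pointwise convergence on $\R$. By Montel's theorem, every function in the closure of $\mathcal L$ would be the restriction of an entire function. This is false for nonzero functions with compact support, and the claim follows.

Choose $G\in\mathcal U$ with $J(\log^+|G|)>\eta+\log n$. By dominated convergence, the function
\[
\Phi(s):=J\big(\tfrac12\log(1+s^2|G|^2)\big)
\]
is continuous on $[0,1]$. We have $\Phi(0)=0$ and $\Phi(1/n)\ge J(\log^+|G|)-\log n>\eta$. Take $s\in(0,1/n)$ with $\Phi(s)=\eta$, and put $g:=sG$. The three inequalities in \eqref{u} follow from $|g|\le W_{n,\eta}/n$.
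\end{proof}

\step{Step 3; Imitating an exponential of larger type.}
In Steps 3 and 4 we fix $\tau(W)<a<b$ and put $\eta:=b-a$. By Lemma~\ref{trunc} and \eqref{threshold}, Lemma~\ref{block} applies to $\mathcal L=\PW_a$ for every $n$. Let $g_n$ and $u_n$ be the resulting functions.

\begin{lemma}\label{E}
There are entire functions $E_n$ with the following properties.
\begin{enumerate}[$(a)$]
\item $|E_n|=e^{u_n}$ on $\R$, and $|E_n(z)|\ge1$ for $y\ge0$.
\item $|E_n(z)|\le C_ne^{a|y|}$ for all $z\in\C$.
\item $E_n(z)\to e^{-ibz}$ as $n\to\infty$, for every $z$ with $y>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The construction is the classical Fej\'er--Riesz--Akhiezer factorization of $1+g_ng_n^\#$. Put $d\rho_n(t):=u_n(t)\,dt/\big(\pi(1+t^2)\big)$ and
\[
E_n(z):=\exp\Big(-iaz-i\int_\R\frac{1+tz}{t-z}\,d\rho_n(t)\Big),\qquad y>0\,.
\]
Then $\log|E_n(z)|-ay$ is the Poisson integral of $u_n$. The function $u_n$ is nonnegative, bounded and smooth. Therefore $E_n$ extends continuously to $\R$, has property $(a)$, and satisfies
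\[
e^{ay}\le|E_n(z)|\le C_ne^{ay},\qquad y\ge0\,.
\]
For $y\le0$ define
\[
E_n(z):=\frac{1+g_n(z)g_n^\#(z)}{\overline{E_n(\overline z)}}\,.
\]
The two definitions agree on $\R$, since $|E_n|^2=1+|g_n|^2$ there. Hence $E_n$ is entire. For $y\le0$ the numerator is $O(e^{2a|y|})$ and the denominator has modulus at least $e^{a|y|}$. This proves $(b)$.

By \eqref{u}, each $\rho_n$ has total mass $\eta$, and $\rho_n([-n,n])\le n^{-2}$. For fixed $z$ with $y>0$, the function $t\mapsto(1+tz)/(t-z)$ is bounded on $\R$ and tends to $z$ as $|t|\to\infty$. So its integral with respect to $\rho_n$ tends to $\eta z$. As $a+\eta=b$, we obtain $(c)$.
\end{proof}

\step{Step 4; Lowering the type.}

\begin{proposition}\label{lower}
Let $F\in\PW_b$ and $\delta>0$. Then there are $\tilde F\in\PW_a$ and a continuous function $u\ge0$ such that, on $\R$,
\[
|F-\tilde F|\le\delta e^u,\qquad e^u\le\sqrt2\,W,\qquad u(t)\le1+(b-a)|t|,
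\]
and $J(u)=b-a$.
\end{proposition}
\begin{proof}
We use the formula for the orthogonal projection onto the de~Branges space generated by $E_n$, with the contours moved off the real line. For $H\in\PW_b$ put
\begin{equation}\label{A}
(A_nH)(z):=\frac1{2\pi i}\int_{\R+ih}\frac{H(\zeta)}{E_n(\zeta)}\,\frac{d\zeta}{\zeta-z},\qquad h>\max(0,y)\,.
\end{equation}
Since $|E_n|\ge1$ in the upper half-plane, Cauchy's theorem shows that the integral does not depend on $h$. Thus $A_nH$ is entire. By the Cauchy--Schwarz inequality it is bounded in each half-plane $\{y\le c\}$.

On $\R$ we may take $h=1$. Then $A_nH$ is the convolution of an $L^2$-function with a kernel whose Fourier transform is bounded. Hence $A_nH|_\R\in L^2(\R)$. For $y\ge2$ the residue theorem gives
\begin{equation}\label{jump}
H(z)+E_n(z)(A_nH)(z)=\frac{E_n(z)}{2\pi i}\int_{\R+i}\frac{H(\zeta)}{E_n(\zeta)}\,\frac{d\zeta}{\zeta-z}=O(e^{ay})\,.
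\end{equation}

Define the entire function
\[
F_n:=F+E_n\,A_nF+\big(E_n\,A_n(F^\#)\big)^\#.
\]
For $y\ge2$, the first two terms together are $O(e^{ay})$ by \eqref{jump}. The third is $O(e^{ay})$ by Lemma~\ref{E}$(b)$, because $A_n(F^\#)$ is bounded in the lower half-plane. The function $F_n^\#$ is given by the same formula with $F^\#$ in place of $F$. So $F_n(z)=O(e^{a|y|})$ also for $y\le-2$. For $|y|\le2$ all three terms are bounded, and on $\R$ all three are in $L^2$. Therefore $F_n\in\PW_a$.

It remains to estimate $F-F_n$ on $\R$. For $H\in\PW_b$ the function $H(\zeta)e^{ib\zeta}$ belongs to the Hardy space $H^2$ of the upper half-plane. Hence
\[
\int_{\R+i}\frac{H(\zeta)e^{ib\zeta}}{\zeta-x}\,d\zeta=0,\qquad x\in\R\,.
\]
Subtracting this from \eqref{A} with $h=1$, we get
\[
\sup_{x\in\R}|(A_nH)(x)|\le\frac1{2\sqrt\pi}
\bigg(\int_{\R+i}|H(\zeta)|^2\,\Big|\frac1{E_n(\zeta)}-e^{ib\zeta}\Big|^2\,|d\zeta|\bigg)^{1/2}.
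\]
The right side tends to zero by Lemma~\ref{E}$(a)$, $(c)$ and dominated convergence. Apply this to $H=F$ and $H=F^\#$. For large $n$ we obtain $|F-F_n|\le\delta|E_n|=\delta e^{u_n}$ on $\R$. In view of \eqref{u}, we can take $\tilde F:=F_n$ and $u:=u_n$.
\end{proof}

\step{Step 5; Reaching the critical type.}
Assume that $\tau(W)\le\sigma$, and let $f\in C_0(W)$ and $\varepsilon>0$. Put
\[
b_k:=\sigma+2^{-k},\qquad \eta_k:=b_k-b_{k+1}=2^{-k-1},\qquad \delta_k:=2^{-k-2}\varepsilon,\qquad k\ge0\,.
\]
By \eqref{threshold} there is $F_0\in\PW_{b_0}$ with $\|f-F_0\|_W<\varepsilon$. Proposition~\ref{lower} gives, successively, functions $F_{k+1}\in\PW_{b_{k+1}}$ and $u_k\ge0$ with
\begin{equation}\label{iter}
|F_{k+1}-F_k|\le\delta_ke^{u_k},\quad e^{u_k}\le\sqrt2\,W,\quad u_k(t)\le1+\eta_k|t|,\quad J(u_k)=\eta_k\,.
\end{equation}
By Lemma~\ref{growth},
\[
|F_{k+1}(z)-F_k(z)|\le\delta_k\exp\big(b_k|y|+1+10\eta_k(1+|z|)\big),\qquad z\in\C\,.
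\]
The sequences $(b_k)$ and $(\eta_k)$ decrease. Hence $F_k$ converges locally uniformly to an entire function $F$, and $F-F_k$ has exponential type at most $b_k+10\eta_k$. The same bound then holds for the type of $F$. Letting $k\to\infty$, we see that $F$ has type at most $\sigma$.

By \eqref{iter}, $\|F-F_k\|_W\le\sqrt2\sum_{j\ge k}\delta_j$. So $F\in C_0(W)$ and $\|f-F\|_W<2\varepsilon$. Finally, on $\R$,
\[
|F-F_0|\le\varepsilon\exp\Big(\sum_ku_k\Big),\qquad J\Big(\sum_ku_k\Big)=\sum_k\eta_k=1\,.
\]
Since $F_0$ is bounded on $\R$, it follows that $F\in\Ca_\sigma$. This proves $(iii)\Rightarrow(i)$. \qed

\begin{remark}
The price $b-a$ in Proposition~\ref{lower} is optimal. Let $F\in\PW_b$ have type exactly $b$. Suppose that $F_n\in\PW_a$ and $|F-F_n|\le\delta_ne^{u_n}$ on $\R$, where $\delta_n\to0$, $u_n\ge0$ and $J(u_n)\le\kappa$. For $|y|\ge1$, (C2) gives $F_n(iy)\to F(iy)$, and $|F_n(iy)|\le Ce^{(a+\kappa)|y|}$ with $C$ independent of $n$. By (C1), $\kappa\ge b-a$.
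\end{remark}

\section{Leaving the Cartwright class}

Next we prove $(iv)\Rightarrow(i)$ in Theorem~\ref{main}. Assume that $\tau(W)\le\sigma$. We construct an entire function $F\in C_0(W)$ of type at most $\sigma$ with $J(\log^+|F|)=\infty$.

By Lemma~\ref{trunc}, the result of Section~\ref{sec:nec} applies to each weight $W_{n,\eta}$. So Lemma~\ref{block} can be used with $\mathcal L=\Ca_\sigma\cap C_0(W_{n,\eta})$.

We choose integers $n_1<n_2<\dots$ and functions $g_k\in\Ca_\sigma\cap C_0(W)$ inductively. Write $u_k:=\frac12\log(1+|g_k|^2)$, $u_0:=0$, and
\[
S_{k-1}:=\sum_{j<k}2^{-j}g_j,\qquad v_k:=(k+1)\log2+\log(1+|S_{k-1}|)\,.
\]
Suppose that $g_1,\dots,g_{k-1}$ have been chosen. Then $J(v_k+u_{k-1})<\infty$. Take $n_k\ge2^k$ so large that
\begin{equation}\label{tail}
J\big((v_k+u_{k-1})\mathbf 1_{\{|t|>n_k\}}\big)\le2^{-k},
\end{equation}
and let $g_k$ be given by Lemma~\ref{block} with $n=n_k$ and $\eta=1/k$. Put
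\[
F:=\sum_{k\ge1}2^{-k}g_k\,.
\]
By \eqref{u} and Lemma~\ref{growth},
\[
|g_k(z)|\le\exp\big(\sigma|y|+1+10(1+|z|)/k\big)\,.
\]
Thus $F$ is entire, and $F-S_{k-1}$ has type at most $\sigma+10/k$. As $S_{k-1}\in\Ca_\sigma$ and $k$ is arbitrary, $F$ has type at most $\sigma$. Since $\|g_k\|_W\le1$, we also have $F\in C_0(W)$.

Consider the disjoint sets $\Omega_k:=\{n_k<|t|\le n_{k+1}\}$. On $\Omega_k$ we have $|g_j|\le1$ for all $j>k$, and hence $2^{-k}|g_k|\le|F|+|S_{k-1}|+1$. This gives
\[
e^{u_k}\le1+|g_k|\le2^{k+1}(1+|F|)(1+|S_{k-1}|),
\]
that is, $u_k\le\log(1+|F|)+v_k$ on $\Omega_k$.

We know that $J(u_k)=1/k$, and that $u_k\le2^{-k}$ on $[-n_k,n_k]$. Using \eqref{tail} for $k$ and for $k+1$, we obtain
\[
J\big(\log(1+|F|)\,\mathbf 1_{\Omega_k}\big)\ge\frac1k-3\cdot2^{-k}.
\]
Summation over $k$ shows that $J(\log^+|F|)=\infty$. \qed

\section{Sufficiency of `$\tau(W)>\sigma$'}

The remaining implications rest on a classical identity, whose proof we recall. For a finite measure $\nu$ write $C_\nu(z):=\int(t-z)^{-1}d\nu(t)$. If $\hat\nu=0$ on $(-a,a)$, then the same is true for the real and imaginary parts of $\nu$. So it is enough to consider real measures.

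\begin{lemma}\label{cauchy}
Let $\nu\ne0$ be a finite real measure with $\hat\nu=0$ on $(-a,a)$. Let $F\in L^1(|\nu|)$ be an entire function of exponential type at most $\sigma<a$. Then
\begin{equation}\label{FC}
F(z)\,C_\nu(z)=C_{F\nu}(z),\qquad z\in\C\setminus\R\,.
\end{equation}
Moreover, $F\in\Ca_\sigma$ and $\int F\,d\nu=0$.
\end{lemma}
\begin{proof}
For $y>0$ we have $C_\nu(z)=i\int_a^\infty e^{i\xi z}\hat\nu(\xi)\,d\xi$. As $C_\nu=C_\nu^\#$, this gives
\begin{equation}\label{decay}
|C_\nu(z)|\le\|\nu\|\,|y|^{-1}e^{-a|y|},\qquad y\ne0\,.
\end{equation}
The function
\[
H(z):=\int_\R\frac{F(t)-F(z)}{t-z}\,d\nu(t)
\]
is entire. It is of exponential type, as one sees by splitting the integral at $|t-z|=1$. Off the real line it equals $C_{F\nu}-FC_\nu$.

Choose $\theta\in(0,\pi/2)$ with $a\sin\theta>\sigma$. By \eqref{decay}, $H$ tends to zero along the four rays $\arg z=\pm\theta,\ \pi\pm\theta$. They divide the plane into angles of opening less than $\pi$. The Phragm\'en--Lindel\"of principle gives $H=0$, which is \eqref{FC}.

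Since $\nu$ is real and nonzero, $C_\nu$ does not vanish identically in either half-plane. Cauchy transforms of finite measures are of bounded type, so $F\in\Ca_\sigma$ by \eqref{FC} and (C1). Finally, by \eqref{FC} and \eqref{decay},
\[
\int F\,d\nu=\lim_{y\to+\infty}(-iy)\,C_{F\nu}(iy)=0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main}, $(i)\Rightarrow(iii),(iv)$)]
Take $a>\sigma$ and a real measure $\nu\ne0$ with $\int W\,d|\nu|<\infty$ and $\hat\nu=0$ on $(-a,a)$. It defines a nonzero continuous functional on $C_0(W)$. By Lemma~\ref{cauchy}, every entire function in $C_0(W)$ of type at most $\sigma$ belongs to $\Ca_\sigma$ and is annihilated by $\nu$.
\end{proof}

\section{P\'olya sets and $L^p$-spaces}\label{sec:cons}

\begin{proof}[Proof (of Theorem~\ref{polya})]
Let $W:=1$ on $\overline X$ and $W:=\infty$ elsewhere. This is a weight. A spectral gap can be centred at the origin by multiplying the measure with an exponential. So $(ii)$ means that $\tau(W)>0$, and Theorem~\ref{gapthm} reads
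\begin{equation}\label{tauX}
\tau(W)=\pi\sup\{d>0:\ \overline X\text{ contains a $d$-uniform set}\}\,.
\end{equation}
In particular $(ii)\Leftrightarrow(iii)$.

Assume $(ii)$, and take a real measure $\nu\ne0$ on $\overline X$ with a gap around the origin. Let $F$ have zero exponential type and satisfy $|F|\le M$ on $X$. Applying \eqref{FC} to $F^k$ gives
\[
|F(z)|^k|C_\nu(z)|\le M^k\|\nu\|/|y|,\qquad k\in\mathbb N\,.
\]
Hence $|F|\le M$ on the dense set where $C_\nu\ne0$, and $F$ is constant.

If $(ii)$ fails, then $\tau(W)=0$. By Theorem~\ref{main} with $\sigma=0$, the space $\Ca_0\cap C_0(W)$ is dense in $C_0(W)$. Every function in $C_0(\overline X)$ extends to an element of $C_0(W)$, so the approximation statement follows. Theorem~\ref{main} also gives a function of zero type in $C_0(W)$ which is not in the Cartwright class. It is bounded on $X$ and not constant, so $(i)$ fails.

The last assertion follows from \eqref{tauX}. If $\tau(W)>\sigma$, use Lemma~\ref{cauchy}. If $\tau(W)\le\sigma$, use the implication $(iv)\Rightarrow(i)$ of Theorem~\ref{main}.
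\end{proof}

\noindent
For working with \eqref{uniform} it is convenient to write
\begin{equation}\label{D}
D(I)=\Delta(I)\log|I|+\sum_{\substack{\lambda,\lambda'\in\Lambda\cap I\\ \lambda\ne\lambda'}}\log\frac{|I|}{|\lambda-\lambda'|}\,.
\end{equation}
All terms are nonnegative when $|I|\ge1$.

\begin{corollary}
A bi-Lipschitz homeomorphism $\phi$ of $\R$ maps P\'olya sets to P\'olya sets.
\end{corollary}
\begin{proof}
Translations and reflections preserve P\'olya sets, so we may assume that $\phi$ is increasing and $\phi(0)=0$. Let $L$ be its bi-Lipschitz constant. Let $X$ be a P\'olya set, and let $\Lambda\subseteq\overline X$ be $d$-uniform with partition $(I_n)$.

The intervals $I_n':=\phi(I_n)$ form a short partition. For large $|n|$ keep exactly $\lfloor d|I'_n|/(2L)\rfloor$ points of $\phi(\Lambda)$ in $I_n'$, and discard all other points. By \eqref{D}, the resulting set satisfies $D(I_n')\le D(I_n)+O(|I_n|^2)$. It is therefore $\frac d{2L}$-uniform, and Theorem~\ref{polya} applies.
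\end{proof}

\begin{example}\label{ex}
Let $1\ge\delta_1\ge\delta_2\ge\dots>0$, and let $X$ be the union of the intervals $\pm[n^2,n^2+\delta_n]$, $n\ge1$. Let $\Lambda$ consist of $2n+1$ equidistant points in each of them, endpoints included. Then each of $X$ and $\Lambda$ is a P\'olya set if and only if
\begin{equation}\label{series}
\sum_{n\ge1}\frac{\log(1/\delta_n)}{n^2}<\infty\,.
\end{equation}
The complementary intervals of $X$ form a short family. A separated subset of $X$ has $O(\sqrt r)$ points in $[-r,r]$, and so is never a P\'olya set. The number of points of $\Lambda$ in each cluster does not depend on $(\delta_n)$.

To prove the claim, assume first \eqref{series}, and partition $\R$ at the points $\pm(n^2-1)$. The interval $I$ which contains the $n$-th cluster has $\Delta(I)=|I|=2n+1$ and $D(I)=O\big(n^2\log(2n/\delta_n)\big)$. So $\Lambda$ is $1$-uniform, and both sets are P\'olya sets.

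Conversely, let $X$ contain a $d$-uniform set with $d>0$, and let $n$ be large. All distant intervals of its partition meet $X$. Hence the gap $\Gamma_n:=(n^2+\delta_n,(n+1)^2)$ meets at most two of them, and one of these, $I=I(n)$, satisfies $|I\cap\Gamma_n|\ge n$. Since the partition is short, $I\subseteq[n^2/2,2n^2]$. So $I$ meets at most $2|I|/n$ components of $X$, all of index at least $n/2$.

We have $\Delta(I)\ge d|I|/2$. By the Cauchy--Schwarz inequality, at least $cn|I|$ pairs in \eqref{D} lie in a common component, where $c>0$ depends only on $d$. Thus
\[
\frac{D(I)}{1+\dist(0,I)^2}\ge c'\,|I|\,n^{-3}\log(1/\delta_{\lfloor n/2\rfloor})\,.
\]
Multiply by $|I\cap\Gamma_n|/|I|$ and sum over $n$. For each interval $I$ these factors add up to at most $1$. By \eqref{uniform} we get $\sum_nn^{-2}\log(1/\delta_{\lfloor n/2\rfloor})<\infty$, which implies \eqref{series}.
\end{example}

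\noindent
We close with the $L^p$-version of Theorem~\ref{main}. For a finite positive measure $\mu\ne0$ on $\R$ and $1\le p<\infty$, let
\[
T_p(\mu):=\inf\{a>0:\ \PW_a\text{ is dense in }L^p(\mu)\}\in[0,\infty]\,.
\]
For $p=2$ this is the exponential type of $\mu$ studied in \cite{BS,P13}.

\begin{corollary}
For $\sigma\ge0$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $T_p(\mu)\le\sigma$.
\item $\Ca_\sigma\cap L^p(\mu)$ is dense in $L^p(\mu)$.
\item $L^p(\mu)$ contains an entire function of exponential type at most $\sigma$ which is not in the Cartwright class.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $T_p(\mu)>\sigma$. Then there are $a>\sigma$ and a real $h\ne0$ in the dual of $L^p(\mu)$ such that $h\mu$ annihilates $\PW_a$. By Lemma~\ref{cauchy} with $\nu=h\mu$, both $(ii)$ and $(iii)$ fail.

Now assume $(i)$. We construct a weight by Bakan's device \cite{Ba}. Fix a countable dense subset of $C_0(\R)$. Let $(\varphi_j,a_j)_{j\ge1}$ run infinitely often through each pair consisting of a function from this subset and a number $\sigma+1/k$, $k\in\mathbb N$. Choose $F_j\in\PW_{a_j}$ with $\|\varphi_j-F_j\|_{L^p(\mu)}\le4^{-j}$, and put
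\[
W:=1+\sum_j2^j|\varphi_j-F_j|\,.
\]
Then $W$ is a weight, $W\in L^p(\mu)$, and $\|\varphi_j-F_j\|_W\le2^{-j}$. Since $C_0(\R)$ is dense in $C_0(W)$, so is $\PW_a$ for every $a>\sigma$. By \eqref{threshold}, $\tau(W)\le\sigma$. The space $C_0(W)$ maps continuously and densely into $L^p(\mu)$, so $(ii)$ and $(iii)$ follow from Theorem~\ref{main}.
\end{proof}

{\small
\begin{thebibliography}{dB68}

\bibitem[Ba]{Ba} \textsc{A.\,G.\,Bakan}: \textit{Representation of measures with polynomial denseness in $L_p(\R,d\mu)$, $0<p<\infty$, and its application to determinate moment problems,} Proc.\ Amer.\ Math.\ Soc.\ 136 (2008), 3579--3589.

\bibitem[BW]{BW} \textsc{A.\,Baranov, H.\,Woracek}: \textit{De Branges' theorem on approximation problems of Bernstein type,} J.\ Inst.\ Math.\ Jussieu 12 (2013), 879--899.

\bibitem[BS]{BS} \textsc{A.\,Borichev, M.\,Sodin}: \textit{Weighted exponential approximation and non-classical orthogonal spectral measures,} Adv.\ Math.\ 226 (2011), 2503--2545.

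\bibitem[dB59]{dB59} \textsc{L.\,de~Branges}: \textit{The Bernstein problem,} Proc.\ Amer.\ Math.\ Soc.\ 10 (1959), 825--832.

\bibitem[dB63]{dB63} \textsc{L.\,de~Branges}: \textit{Some applications of spaces of entire functions,} Canad.\ J.\ Math.\ 15 (1963), 563--583.

\bibitem[dB68]{dB68} \textsc{L.\,de~Branges}: \textit{Hilbert spaces of entire functions,} Prentice-Hall, 1968.

\bibitem[DM]{DM} \textsc{H.\,Dym, H.\,P.\,McKean}: \textit{Gaussian processes, function theory, and the inverse spectral problem,} Academic Press, 1976.

\bibitem[Ko]{Ko} \textsc{P.\,Koosis}: \textit{The logarithmic integral I,} Cambridge University Press, 1988.

\bibitem[Le]{Le} \textsc{B.\,Ya.\,Levin}: \textit{Lectures on entire functions,} Transl.\ Math.\ Monographs 150, Amer.\ Math.\ Soc., 1996.

\bibitem[Lv]{Lv} \textsc{N.\,Levinson}: \textit{Gap and density theorems,} Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ 26, 1940.

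\bibitem[LM]{LM} \textsc{N.\,Levinson, H.\,P.\,McKean}: \textit{Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise,} Acta Math.\ 112 (1964), 99--143.

\bibitem[MP]{MP} \textsc{M.\,Mitkovski, A.\,Poltoratski}: \textit{P\'olya sequences, Toeplitz kernels and gap theorems,} Adv.\ Math.\ 224 (2010), 1057--1070.

\bibitem[P12]{P12} \textsc{A.\,Poltoratski}: \textit{Spectral gaps for sets and measures,} Acta Math.\ 208 (2012), 151--209.

\bibitem[P13]{P13} \textsc{A.\,Poltoratski}: \textit{A problem on completeness of exponentials,} Ann.\ of Math.\ 178 (2013), 983--1016.

\bibitem[Po]{Po} \textsc{G.\,P\'olya}: \textit{Aufgabe 105,} Jahresber.\ Deutsch.\ Math.-Verein.\ 40 (1931).

\bibitem[So]{So} \textsc{M.\,Sodin}: \textit{Which perturbations of quasianalytic weights preserve quasianalyticity? How to use de Branges' theorem,} J.\ Anal.\ Math.\ 69 (1996), 293--309.

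\bibitem[Va]{Va} \textsc{G.\,Valiron}: \textit{Sur la formule d'interpolation de Lagrange,} Bull.\ Sci.\ Math.\ 49 (1925).

\end{thebibliography}
}

\end{document}
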